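\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\hG}{\widehat G}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\hh}{\widehat h}
\newcommand{\ZZ}{\mathbb Z}

\title{The Four Color Theorem on Surfaces up to a Finite Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every graph drawn with sufficiently large edge-width on a closed surface becomes 4-colorable when it is lifted to a suitable finite unbranched cover of the surface. No vertex or edge is exempted, and the cover cannot be omitted on any surface other than the sphere. In particular, every sufficiently fine periodic map of the hyperbolic plane has a periodic 4-coloring.

The starting point is the theorem of Inoue, Kawarabayashi, Miyashita, Mohar, Thomassen and Thorup that a planar triangulation has linearly many D-reducible configurations or obstructing cycles. On a surface, Kempe chains can cross by means of handles, so reducibility breaks down. We restore it by working with invariant random colorings of an infinite planar cover, and we steer the reductions so that a further one is always available.
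\end{abstract}

\section{Introduction}

The Four Color Theorem (4CT) was proved by Appel and Haken \cite{AH}, and again by Robertson, Sanders, Seymour and Thomas \cite{RSST}. On a surface other than the sphere, one may hope to recover it for graphs that are locally planar. The usual measure of local planarity is the \emph{edge-width}, the length of a shortest noncontractible cycle. Thomassen \cite{Tho} proved that five colors suffice when the edge-width is large in terms of the surface.

Four colors do not suffice. Fisk \cite{Fisk} observed that a triangulation is not 4-colorable if it has exactly two vertices of odd degree and these are adjacent. Such triangulations exist with arbitrarily large edge-width on every closed surface except the sphere (see \cite{MT}). An exact form of the 4CT on surfaces therefore needs some extra freedom. We show that it is enough to let the colors change finitely many times as one travels around the handles.

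\begin{thm}\label{thm:main}
For every closed surface $\Sigma$ there is an integer $k$ with the following property. If $G$ is a graph embedded in $\Sigma$ with edge-width at least $k$, then there is a finite covering $p\colon\Sigma'\to\Sigma$ such that $p^{-1}(G)$ is 4-colorable.
\end{thm}

Coverings are unbranched, so everything that $G$ contains inside a disk reappears unchanged in $p^{-1}(G)$. In particular, Theorem~\ref{thm:main} includes the 4CT.

The closest earlier work concerns Gr\"unbaum's conjecture \cite{Gru} that the dual of every triangulation of an orientable surface is 3-edge-colorable. A 3-edge-coloring of the dual gives a 4-coloring of a cover of degree at most four. The conjecture holds for the torus \cite{torus}. Kochol \cite{Koc} disproved it, and it is now known to fail in every genus at least three \cite{genus3}. Its restriction to large edge-width, usually attributed to Robertson, is open. Theorem~\ref{thm:main} shows that this restriction holds after passing to a finite cover. It falls short of Robertson's conjecture itself, because we do not bound the degree of the cover in terms of $\Sigma$.

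The theorem also gives periodic colorings of infinite planar graphs.

\begin{coro}\label{cor:periodic}
Let $\Gamma$ be a discrete cocompact group of isometries of the hyperbolic plane. There is $\varepsilon>0$ such that every locally finite, $\Gamma$-invariant plane graph whose edges have diameter at most $\varepsilon$ has a 4-coloring that is invariant under a subgroup of finite index in $\Gamma$. Consequently it has a random 4-coloring whose law is $\Gamma$-invariant.
\end{coro}

Whether every quasi-transitive planar graph has an invariant random 4-coloring is among the questions on invariant colorings in Aldous and Lyons \cite[Section 10]{AL}. As far as we recall, the question for finite covers has been raised by Agol. Corollary~\ref{cor:periodic} answers both for sufficiently fine maps.

On the torus, Theorem~\ref{thm:main} is an easy consequence of the 4CT: unroll the torus to a cylinder, color the cylinder, and find two translates of a meridian that are colored alike. For negative Euler characteristic there is no such pigeonhole argument, since every finite part of the universal cover has a boundary proportional to its size. Local constraints may then have solutions without having periodic ones. For example, the cubic tree has an orientation with all outdegrees equal to two, but no finite cubic graph does. We therefore need information from the proof of the 4CT.

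Inoue, Kawarabayashi, Miyashita, Mohar, Thomassen and Thorup \cite{linear} recently proved that a planar triangulation has linearly many D-reducible configurations or obstructing cycles. They used this to 4-color planar graphs in near-linear time, and later in linear time \cite{lineartime}. They also announced work on Albertson's problem of 4-coloring all but boundedly many vertices of a graph on a fixed surface. We use their theorem, and their idea of serving many configurations at once by random Kempe changes. We add three things.
\begin{itemize}
\item Reducibility remains exactly valid for invariant random colorings of a planar cover.
\item Obstructing cycles that go around a handle are reducible in the same sense.
\item The reductions can be chosen so that the handles stay long. This keeps the induction from getting stuck at a small triangulation of high genus.
\end{itemize}

\paragraph{Computer checks.}
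We perform no new computation. We quote two computer-assisted results, Theorems~\ref{thm:linear} and~\ref{thm:projective}, as well as the 4CT.

\paragraph{Preliminaries.}
Graphs are simple unless stated otherwise. A \emph{coloring} is a proper 4-coloring with colors in $\ZZ_2^2$. Two vertex sets are \emph{non-touching} if they are disjoint and no edge joins them. Surfaces have no boundary, and a \emph{closed} surface is compact and connected. A \emph{triangulation} is the graph of a simplicial complex on a surface, and a \emph{triangle} is any 3-cycle, facial or not.

A surface is \emph{planar} if every compact subset of each of its components embeds in the sphere. We use two standard facts. In a planar surface, every simple closed curve separates its component. Cutting a triangulated planar surface along disjoint cycles, and capping the holes with disks, gives a planar surface. See \cite{MT} for further background.

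\section{Classic tools (high level description)}

The \emph{value} of an edge is the sum of the colors of its ends. For a nonzero $c\in\ZZ_2^2$, a \emph{$c$-chain} is a component of the spanning subgraph formed by the edges of value $c$. The $c$-chains are the Kempe chains of two complementary pairs of colors. To \emph{switch} a $c$-chain is to add $c$ to all its colors. A \emph{Kempe change} chooses one value $c$ and switches some of the $c$-chains.

\subsection{Reducible configurations}

The following notion is a version of the consistent sets of \cite{RSST}.

\begin{dfn}
A nonempty set $S$ of colorings of a cycle $C$ is \emph{closed} if every $\sigma\in S$ has a \emph{witness}. A witness is a colored finite plane graph $W$ with facial cycle $C$, colored $\sigma$ on $C$, such that after any Kempe change of $W$ the coloring of $C$ is still in $S$.
\end{dfn}

A transposition of two colors is a Kempe change, so closed sets are invariant under permutations of the colors.

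A \emph{configuration} is a near-triangulation with prescribed vertex degrees, subject to the conditions of \cite[Section 2.1]{linear}. If a configuration $Z$ is induced in a triangulation, then its vertices, together with their incident edges and faces, form an open disk. The boundary walk of this disk is the image of a cycle, the \emph{ring} of $Z$. The walk may repeat vertices.

If $Z$ is \emph{D-reducible}, each coloring of its ring has a nonnegative integer \emph{level}, with two properties. Colorings of level zero extend to $Z$. If a colored plane graph has the ring as a facial cycle, and the level on the ring is positive, then some Kempe change lowers the level. Taking a member of least level in a closed set gives the following.

\begin{lem}\label{lem:D}
Every closed set of colorings of the ring of a D-reducible configuration contains a coloring that extends to the configuration.
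\end{lem}

\subsection{Two quoted theorems}

A cycle in a triangulation of the sphere is \emph{obstructing} if it has length at most four and a vertex on each side, or length five and at least two vertices on each side.

\begin{thm}[{\cite[Lemma 3.2 and Corollary 3.4]{linear}}]\label{thm:linear}
There are constants $\delta>0$ and $N_0$ such that every triangulation of the sphere with $N\ge N_0$ vertices contains either $\delta N$ pairwise non-touching induced D-reducible configurations, or $\delta N$ pairwise non-touching obstructing cycles.
\end{thm}

\begin{thm}[Inoue, Kawarabayashi, Miyashita, Mohar and Sonobe \cite{proj}]\label{thm:projective}
Every cyclically 4-edge-connected cubic graph that embeds in the projective plane, other than the Petersen graph, is 3-edge-colorable.
\end{thm}

Throughout the paper we fix the absolute constant
\[
w=\max\{N_0,\lceil 14/\delta\rceil,4\}+2 .
\]

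\section{Our results (high level description)}\label{sec:results}

Let $R$ be a graph consisting of $r\ge1$ directed cycles of length $w$, the \emph{petals}, which share one \emph{base} vertex and are otherwise disjoint. Along each petal the vertices have \emph{positions} $0,1,\dots,w-1$, with the base at position $0$. Let $\pi\colon T\to R$ be the universal cover. The free group $F$ generated by the petals acts freely on the tree $T$.

Let $G$ triangulate a closed orientable surface $\Sigma$. A \emph{marking} of $G$ is a map $h\colon V(G)\to V(R)$ that sends adjacent vertices to equal or adjacent vertices. Since $R$ has no triangle, the vertices of each face are sent into an edge. Hence $h$ extends linearly to a map $\Sigma\to R$. Put
\[
\hS=\{(x,t)\in\Sigma\times T: h(x)=\pi(t)\},\qquad \hh(x,t)=t .
\]
Then $\hS\to\Sigma$ is a covering, possibly disconnected, and $F$ acts freely and transitively on its fibers. In particular, $F$ acts transitively on the components of $\hS$. We write $\hG$ for the lifted triangulation. The marking is \emph{planar} if $\hS$ is planar. The example to keep in mind is a sphere with $r$ long handles, each handle being wrapped once around its own petal.

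An \emph{invariant coloring} of a graph on which $F$ acts is an $F$-invariant Borel probability measure on its colorings. Our main technical result has no hypothesis that depends on the genus.

\begin{thm}\label{thm:marked}
If a triangulation $G$ of a closed orientable surface has a planar marking, then $\hG$ has an invariant coloring.
\end{thm}

\paragraph{Stars.}
Fix a lift $o\in V(T)$ of the base. For $1\le j\le w-1$, let $T_j$ be the subdivided star formed by the $2r$ paths that leave $o$ and stop at the first vertex of position $j$. Each vertex of $R$ of position $j$ has two lifts in $T_j$, both leaves. Every other vertex of $R$ has one lift in $T_j$, which is not a leaf. The translates of $T_j$ cover $T$. Two of them meet only if they have the form $\gamma T_j$ and $\gamma aT_j$, where $\gamma\in F$ and $a$ is a generator, and then they share one leaf.

\paragraph{Organization of the rest of the paper.}
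Section~\ref{sec:repair} defines repairable vertex sets, and shows that all translates of such a set can be added to an invariant coloring. Section~\ref{sec:cycles} treats disks and annuli bounded by short cycles. Section~\ref{sec:find} uses the marking to find a repairable set. Section~\ref{sec:recursion} removes a vertex without damaging the marking, and proves Theorem~\ref{thm:marked} by induction. Section~\ref{sec:overall} turns an invariant coloring into a coloring of a finite cover, and obtains markings from large edge-width.

\section{Repairing with random Kempe changes}\label{sec:repair}

In this section $G$ has a planar marking. A \emph{random Kempe change} of a colored graph chooses a nonzero $c$ uniformly, and switches each $c$-chain independently with probability $1/2$. Infinite chains are treated like finite ones. To \emph{shuffle} a colored graph, we treat its components independently. For each component we choose an integer $i\ge0$ with probability $2^{-i-1}$, and apply $i$ independent random Kempe changes to that component.

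To implement these choices measurably, enumerate the vertices and let each chain or component use the random bits of its first vertex. The resulting law does not depend on the enumeration. Hence shuffling commutes, in law, with graph isomorphisms.

\begin{lem}\label{lem:shuffle}
Let $Y$ be a colored subgraph of $\hG$, let $C$ be a cycle, and let $\rho\colon C\to Y$ be a closed walk. Suppose that $\rho$ is a boundary walk of an open disk or open annulus in $\hS$ that is disjoint from $Y$. Then the set $S$ of colorings of $C$ induced with positive probability by a shuffle of $Y$ is closed.
\end{lem}

\begin{proof}
A coloring of $Y$ determines a \emph{pattern} on $C$. This consists of the induced coloring and, for each of the three values $c$, the partition of $V(C)$ by $c$-chains. Let $\sigma\in S$. As there are finitely many patterns, some pattern with coloring $\sigma$ has positive probability after $i$ random Kempe changes, for some $i$. Every Kempe change of this pattern involves at most $|C|$ chains. Its result therefore has positive probability after $i+1$ changes, and belongs to $S$.

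It remains to realize the pattern by a finite plane graph with facial cycle $C$. Fix a coloring of $Y$ with this pattern. Choose a finite connected subgraph $Y_0$ that contains the walk and gives the same pattern. Draw a copy of $C$ in the disk or annulus, close and parallel to the walk, and color it by $\sigma$. Join each vertex $v$ of the copy to $\rho(v)$ by three paths of length two, whose middle vertices get the three colors other than $\sigma(v)$.

The resulting finite graph $W$ is planar because $\hS$ is. The copy of $C$ is induced and $W-V(C)$ is connected, so the copy is facial. For every $c$, the vertices $v$ and $\rho(v)$ lie in the same $c$-chain. Each edge of the copy has the same value as its image, so no two chains of $Y_0$ are merged. Thus $W$ has the given pattern, and is a witness for $\sigma$.
\end{proof}

\begin{dfn}
A nonempty finite set $Z\subseteq V(\hG)$ is \emph{repairable} if its translates under $F$ are pairwise non-touching and the following holds. For every union $U$ of translates of $Z$ with $Z\subseteq U$, and every coloring of $\hG-U$, a shuffle gives with positive probability a coloring that extends to $Z$.
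\end{dfn}

\begin{lem}\label{lem:repair}
If $Z$ is repairable and $\hG-FZ$ has an invariant coloring, then so does $\hG$.
\end{lem}

\begin{proof}
A \emph{state} consists of a union $U$ of translates of $Z$ and a coloring of $\hG-U$. Using a fifth symbol for the uncolored vertices, we view the states as a closed subset of a product of finite sets. The $F$-invariant probability measures on states form a weakly compact set, which is nonempty by hypothesis. The probability that $Z\subseteq U$ is a continuous function of the measure. Let $\mu$ minimize it, and suppose that the minimum is positive.

Sample a state from $\mu$ and shuffle $\hG-U$. Then, for each translate of $Z$ in $U$ to which the new coloring extends, choose an extension uniformly and independently, and remove that translate from $U$. The result is a state, because the translates are non-touching. Its law is invariant, because the whole procedure commutes with $F$ in law. No colored translate becomes uncolored, and an uncolored $Z$ becomes colored with positive probability. This contradicts the choice of $\mu$.

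So the minimum is zero. By invariance, and since $F$ is countable, $U$ is almost surely empty.
\end{proof}

\section{Obstructing 4-cycles and 5-cycles}\label{sec:cycles}

Let $C$ be a facial cycle of length four or five. A \emph{cap} on $C$ is one of three operations inside the face: identifying two nonconsecutive vertices of $C$, adding noncrossing chords, or adding a \emph{hub} adjacent to all of $C$. A cap \emph{allows} the colorings of $C$ that are compatible with it. Capping disjoint induced facial cycles of a plane graph gives a loopless plane multigraph, which has a coloring by the 4CT.

The first lemma is essentially Birkhoff's analysis of short rings \cite{Bir}; compare \cite[Section 13]{linear}.

\begin{lem}\label{lem:caps}
Let $S$ be a closed set of colorings of a cycle $C$ of length four or five. Then either $S$ contains all colorings allowed by some cap, or $|C|=5$ and $S$ is the set of all colorings of $C$ that use four colors.
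\end{lem}

\begin{proof}
We use the following observation. Suppose that exactly four edges of $C$ have a value other than $c$. They cut $C$ into four arcs, whose colors lie alternately in the two cosets of $\{0,c\}$. By planarity, two opposite arcs lie in different $c$-chains of the witness. Either of these two arcs can then be switched without changing the rest of $C$.

The values of the edges of $C$ sum to zero, so the three values occur with multiplicities of equal parity.

Suppose that $C=v_0v_1v_2v_3$. Some value $c$ does not occur, so we may assume that $c$ can be added to the color of $v_1$ alone. This changes whether $v_1$ and $v_3$ have the same color. If $v_0$ and $v_2$ have the same color, then $S$ contains all colorings allowed by identifying them. Otherwise it contains all colorings allowed by the chord $v_0v_2$.

Now suppose that $C$ has edges $e_i=v_iv_{i+1}$ for $i\in\ZZ_5$. One value occurs three times. The \emph{type} of a coloring is the unordered pair $ij$ of indices of the other two edges. It determines the coloring up to a permutation of the colors, so we regard $S$ as a set of types. A coloring uses three colors if $i$ and $j$ are consecutive, and four otherwise. Apply the observation with $c$ equal to the value of $e_i$, switching an arc incident with $e_j$. This gives:
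\begin{quote}
$(*)$ If $ij\in S$, then $ij'\in S$ for some $j'$ next to $j$ in the cyclic order on $\ZZ_5\setminus\{i\}$.
\end{quote}
If $S$ has no consecutive pair, then $(*)$ shows that it contains all five nonconsecutive pairs. This is the second outcome. If $S$ has all five consecutive pairs, it contains the colorings allowed by a hub.

Otherwise we may assume that $23\in S$ and $34\notin S$. Applying $(*)$ with $i=3$, $j=2$ gives $13\in S$. If $12\in S$, then $S$ contains $12,13,23$, which are the types allowed by identifying $v_4$ and $v_1$. If $12\notin S$, then $(*)$ with $i=2$, $j=3$ gives $24\in S$, and $(*)$ with $i=1$, $j=3$ gives $14\in S$. The types $13,14,23,24$ are those allowed by the chords $v_3v_1$ and $v_3v_0$.
\end{proof}

We call the set in the second outcome \emph{exceptional}. In a finite planar graph it is avoided by adding a hub before coloring. We cannot do this, because each ring is also disturbed by the repairs made elsewhere. The next lemma deals with the exceptional set directly.

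\begin{lem}\label{lem:five}
Let $A$ be a triangulated disk in which every triangle bounds a face. Suppose that its boundary $C$ is an induced 5-cycle and that it has at least two interior vertices. Then $A$ has a coloring that uses four colors on $C$.
\end{lem}

\begin{proof}
Write $e_i=v_iv_{i+1}$ for the edges of $C$. Add a hub outside $C$, and let $Q_0$ be the dual of the resulting triangulation of the sphere. Every triangle of that triangulation is facial. Hence every edge-cut of $Q_0$ of size at most three has a single vertex on one side.

Let $p_i$ be the vertex of $Q_0$ corresponding to the face that contains the hub and $e_i$. Obtain a cubic graph $Q$ by replacing the five edges $p_ip_{i+1}$ with the five edges $p_ip_{i+2}$. Then $Q$ embeds in the projective plane: take the embedding of the Petersen graph with pentagonal faces, and replace one facial pentagon by the inner dual of $A$. The disk $A$ has at least seven faces, so $Q$ has at least twelve vertices and is not the Petersen graph.

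Consider a partition of $V(Q)$ into two parts, each with at least two vertices. We claim that at least four edges join the parts. One part $X$ contains at most two of the $p_i$.
\begin{itemize}
\item If $X$ contains at most one of them, the cut has the same size as in $Q_0$.
\item If $X$ contains $p_i$ and $p_{i+1}$, four of the new edges are in the cut.
\item Otherwise we may assume that $X$ contains $p_0$ and $p_2$. Two of the new edges are in the cut. The edges of $A$ at $v_0$ are dual to a path from $p_0$ to $p_4$, and those at $v_2$ are dual to a path from $p_2$ to $p_1$. Both paths cross the cut. They are edge-disjoint because $v_0$ and $v_2$ are nonadjacent.
\end{itemize}
So $Q$ is cyclically 4-edge-connected. By Theorem~\ref{thm:projective}, it has a 3-edge-coloring with the nonzero elements of $\ZZ_2^2$.

Transfer these elements to the edges of $A$. They sum to zero around every face, so they are the edge values of a coloring of the disk $A$. Up to symmetry, the new 5-cycle of $Q$ is colored $a,b,a,b,c$, and the edges leaving it are colored $c,c,c,a,b$ in the same order. The two edges of $C$ with unrepeated values therefore correspond to vertices $p_i$ and $p_{i+2}$. They are nonconsecutive, so $C$ receives four colors.
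\end{proof}

\begin{lem}\label{lem:regions}
Let $A$ be a triangulated disk or annulus in which every triangle bounds a face.
\begin{itemize}
\item[(a)] Suppose that $A$ is a disk bounded by an induced cycle $C$, and that either $|C|=4$, or $|C|=5$ and $A$ has at least two interior vertices. Then every closed set on $C$ contains a coloring that extends to $A$.
\item[(b)] Suppose that $A$ is an annulus, and that $C_0,C_1,C_2,C_3$ are disjoint induced cycles of length four or five going around $A$ in this order, with $C_0$ and $C_3$ forming the boundary. If $S_0$ and $S_3$ are closed sets on $C_0$ and $C_3$, then $A$ has a coloring whose restrictions lie in $S_0$ and $S_3$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If the set contains all colorings allowed by a cap, place that cap outside $A$ and apply the 4CT. Otherwise the set is exceptional by Lemma~\ref{lem:caps}, and Lemma~\ref{lem:five} applies.

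(b) Suppose first that $S_0$ is exceptional. Let $A'$ be the annulus between $C_0$ and $C_1$. Let $S_1$ be the set of restrictions to $C_1$ of those colorings of $A'$ whose restriction to $C_0$ is in $S_0$. Since $C_1$ is induced, capping it with a hub turns $A'$ into a disk that satisfies the hypotheses of Lemma~\ref{lem:five}. Hence $S_1$ contains a coloring with at most three colors.

Moreover, $S_1$ is closed. Given a coloring of $A'$ as above, glue in a witness for its restriction to $C_0$. A Kempe change of the resulting plane graph restricts to a Kempe change of that witness. It therefore keeps the coloring of $C_0$ in $S_0$, and so keeps the coloring of $C_1$ in $S_1$.

By Lemma~\ref{lem:caps}, $S_1$ contains all colorings allowed by a cap. Thus, whether or not $S_0$ is exceptional, there is a cap on $C_0$ or on $C_1$ such that every coloring it allows extends, on the side toward $C_0$, to a coloring with restriction in $S_0$. In the same way we get a cap on $C_3$ or on $C_2$. Apply the 4CT to the annulus between these two cycles together with the two caps, and extend the coloring to both ends.
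\end{proof}

\section{Finding a repairable set}\label{sec:find}

\begin{lem}\label{lem:find}
Let $G$ have a planar marking. Suppose that every triangle of $G$ is facial and that the components of $\hG$ are infinite. Then $\hG$ contains a repairable set.
\end{lem}

\begin{proof}
Every triangle of $\hG$ projects to a triangle of $G$, and is therefore facial.

\emph{A finite piece with small boundary.}
For $1\le j\le w-1$, let $L_j$ be the set of vertices of $G$ whose image under $h$ has position $j$. Choose $j$ with $|L_j|$ minimum. Let $X$ be the set of vertices of $\hG$ that $\hh$ sends to non-leaf vertices of the star $T_j$, and let $B$ be the set of their neighbors outside $X$. The vertices of $B$ are sent to leaves of $T_j$. Hence the translates of $X$ are pairwise non-touching, and
\[
|X|=|V(G)|-|L_j|\ge (w-2)|L_j|,\qquad |B|\le 2|L_j| .
\]
The set $X$ is nonempty and finite, while the components of $\hG$ are infinite. So $B$ and $L_j$ are nonempty. For $N=|X|+|B|$, the choice of $w$ gives
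\[
N\ge N_0\qquad\text{and}\qquad \delta N\ge 7|B| .
\]

Let $K$ be the union of the closed faces of $\hS$ incident with $X$. The components of $\hS$ are planar and noncompact, so the part of $K$ in each of them embeds in the plane. Placing these parts side by side embeds $K$ in the sphere. Add edges to the graph of $K$ until it is an edge-maximal simple plane graph $H$. Then $H$ is a triangulation of the sphere with vertex set $X\cup B$, and every vertex of $X$ has the same neighbors and incident faces in $H$ as in $\hG$. In particular, every triangle of $H[X]$ is facial.

We apply Theorem~\ref{thm:linear} to $H$. In each case we find a set $Z\subseteq X$, so its translates are automatically non-touching.

\emph{Configurations.}
Suppose that we get $\delta N>|B|$ induced D-reducible configurations. One of them has its vertex set $Z$ in $X$, and is an induced configuration in $\hG$. Its ring is mapped into $\hG-FZ$. By Lemmas~\ref{lem:shuffle} and~\ref{lem:D}, $Z$ is repairable.

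\emph{Cycles.}
Suppose instead that we get $\delta N$ obstructing cycles. Discard those that meet $B$. At least $6|B|$ remain, and none of them is a triangle. None is a 4-cycle with a chord, since the chord would split one side into two faces. If a 5-cycle has a chord, the chord cuts off a face, and we replace the cycle by the remaining obstructing 4-cycle. Thus we have at least $6|B|$ disjoint induced obstructing cycles of length four or five, all in $H[X]$.

These cycles cut the sphere into regions. Form the tree whose nodes are the regions and whose edges are the cycles. Call a region \emph{clean} if it contains no vertex of $B$. The closure of a clean region consists of faces of $\hG$.

If some leaf of the tree is clean, let $A$ be its closure and let $Z$ be the set of its interior vertices. Then $A$ is a disk, and $Z$ is nonempty because the boundary is obstructing. By Lemmas~\ref{lem:shuffle} and~\ref{lem:regions}(a), $Z$ is repairable.

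Otherwise the tree has at most $|B|$ leaves, and so fewer than $|B|$ nodes of degree at least three. Hence fewer than $2|B|$ nodes fail to be clean nodes of degree two. They divide the tree into fewer than $2|B|$ paths, and one of these paths has at least four edges. So there are three consecutive clean regions of degree two. Their closures form an annulus $A$ with cycles $C_0,\dots,C_3$ as in Lemma~\ref{lem:regions}(b). Let $Z$ be the set of interior vertices of $A$.

Let $U$ be a union of translates of $Z$ with $Z\subseteq U$, and consider a coloring of $\hG-U$. The cycle $C_1$ lies in $Z$ and separates its component of the planar surface $\hS$, with $C_0$ and $C_3$ on different sides. Thus $C_0$ and $C_3$ lie in different components of $\hG-U$, which are shuffled independently. The pairs of colorings of $C_0$ and $C_3$ that occur with positive probability therefore form a product $S_0\times S_3$. Both factors are closed by Lemma~\ref{lem:shuffle}, so one of these pairs extends to $A$ by Lemma~\ref{lem:regions}(b). Hence $Z$ is repairable.
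\end{proof}

\section{Recursing with marked triangulations}\label{sec:recursion}

The next lemma is the reason for using markings. Whichever vertex we are asked to remove, the handles can be kept long.

\begin{lem}\label{lem:remove}
Let $G\ne K_4$ be a triangulation of $\Sigma$ with a planar marking $h$, and suppose that every triangle of $G$ is facial. For every vertex $z$, the graph $G-z$ is a spanning subgraph of a triangulation $G'$ of $\Sigma$ on which $h$ is a planar marking. Moreover, $\widehat{G'}$ is obtained from $\hG$ by deleting the lifts of $z$ and adding edges, in an $F$-invariant way.
\end{lem}

\begin{proof}
The cycle $C$ of neighbors of $z$ is induced, since a chord would form a nonfacial triangle with $z$. It has length at least four, since otherwise it is facial and $G=K_4$.

If some $u\in V(C)$ has $h(u)=h(z)$, delete $z$ and triangulate its face by chords from $u$. Otherwise all vertices of $C$ are sent to neighbors of $h(z)$. Distinct neighbors of $h(z)$ are nonadjacent in $R$, so $h$ is constant on $C$. In this case use the chords from any vertex of $C$. Either way we get a triangulation $G'$ on which $h$ is a marking.

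The old and new maps $\Sigma\to R$ agree outside the disk around $z$. Both send that disk into the tree formed by the edges at $h(z)$. So the new cover is the old one with every lift of the disk retriangulated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marked}]
Fix $R$. Choose a counterexample $G$ whose surface $\Sigma$ has least genus and, subject to this, with fewest vertices. If the components of $\hG$ are finite, they are planar graphs. Coloring them independently and uniformly at random gives an invariant coloring. So the components are infinite, and in particular $G\neq K_4$.

Suppose that $G$ has a nonfacial triangle $C$. Every vertex of $C$ has, on each side, an edge leading to a vertex outside $C$. Cut $\Sigma$ along $C$ and cap the two holes with faces. We obtain either one triangulation of smaller genus, or two triangulations, each with fewer vertices and no larger genus. They inherit markings from $h$. The lifts of $C$ are disjoint triangles, and the new covers arise from $\hS$ by cutting along these triangles and capping. The new markings are therefore planar. By minimality, the graph $Y$ obtained by cutting $\hG$ in this way has an invariant coloring.

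Each lift of $C$ separates its component of $\hS$. Thus each component of $\hG$ is a union of components of $Y$, glued along triangles in the pattern of a tree. Sample a coloring of $Y$. In each such tree there are exactly $24$ ways to permute the colors on the pieces so that they agree on all the triangles. Choose one uniformly, independently for the different trees. This gives an invariant coloring of $\hG$, a contradiction.

So every triangle of $G$ is facial. By Lemma~\ref{lem:find}, $\hG$ has a repairable set $Z$. Let $z$ be the projection to $G$ of a vertex of $Z$, and let $G'$ be given by Lemma~\ref{lem:remove}. By minimality, $\widehat{G'}$ has an invariant coloring, and hence so does its subgraph $\hG-FZ$. Lemma~\ref{lem:repair} now gives an invariant coloring of $\hG$, a contradiction.
\end{proof}

\section{The overall result}\label{sec:overall}

\subsection{From invariant colorings to finite covers}

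Over a free group, a system of local constraints that has an invariant random solution also has a periodic solution. This idea is due to Bowen \cite{Bow}. We include a proof of the case we need.

\begin{lem}\label{lem:finite}
Let $G$ be a marked triangulation of $\Sigma$. If $\hG$ has an invariant coloring, then the lift of $G$ to some finite cover of $\Sigma$ is 4-colorable.
\end{lem}

\begin{proof}
Let $H$ be the finite subgraph of $\hG$ induced by the vertices that $\hh$ sends into the star $T_1$. Every edge of $\hG$ lies in a translate of $H$. A vertex lies either in one translate, or in exactly two translates $\gamma H$ and $\gamma aH$, where $a$ is a generator of $F$.

For a generator $a$, put $B_a=V(H)\cap a^{-1}V(H)$. For a coloring $\sigma$ of $H$, define two colorings of $B_a$ by
\[
\sigma_a^-(x)=\sigma(x),\qquad \sigma_a^+(x)=\sigma(ax).
\]
Let $m(\sigma)$ be the probability that the invariant coloring restricts to $\sigma$ on $H$. For every generator $a$ and every map $\tau\colon B_a\to\ZZ_2^2$, invariance gives
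\[
\sum_{\sigma:\ \sigma_a^+=\tau}m(\sigma)=\sum_{\sigma:\ \sigma_a^-=\tau}m(\sigma).
\]
This finite homogeneous system has integer coefficients and a nonzero nonnegative solution. It therefore has a nonzero solution in nonnegative integers, which we again call $m$.

Take a finite set $I$ and colorings $\sigma_i$, for $i\in I$, in which each $\sigma$ occurs $m(\sigma)$ times. By the equations, for each generator $a$ there is a permutation $i\mapsto i\cdot a$ of $I$ with $(\sigma_i)^+_a=(\sigma_{i\cdot a})^-_a$. Since $F$ is free, these permutations define a right action of $F$ on $I$.

Fix $i\in I$. For $\gamma\in F$ and $x\in V(H)$, give the vertex $\gamma x$ the color $\sigma_{i\cdot\gamma}(x)$. The choice of the permutations makes this well defined where two translates overlap. It is a proper coloring of $\hG$, invariant under the stabilizer $F_0$ of $i$, which has finite index. Hence it descends to $\hS/F_0$. Any component of $\hS/F_0$ is the required cover.
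\end{proof}

\subsection{From large edge-width to markings}

We use the following theorem of Robertson and Seymour \cite{RS}; see also \cite[Section 5.9]{MT}. For every graph $M$ embedded in a closed surface other than the sphere, there is $k$ such that every graph embedded in that surface with face-width at least $k$ has $M$ as a surface minor. For a triangulation, face-width and edge-width coincide. Cutting handles along well-separated cycles is also the first step in Thomassen's five-color theorem \cite{Tho}.

\begin{lem}\label{lem:width}
For every $g\ge1$ there is $k$ such that every triangulation $G$ of the orientable surface $\Sigma$ of genus $g$ with edge-width at least $k$ has a planar marking.
\end{lem}

\begin{proof}
Choose $M$ to contain $w+1$ disjoint parallel meridians on each of the $g$ handles. Undoing contractions turns disjoint cycles into disjoint cycles in the same arrangement. So, for large $k$, there are disjoint closed annuli $A_1,\dots,A_g$ with two properties. The closure $P$ of their complement is connected and has genus zero. Each $A_i$ contains disjoint cycles $D_{i,0},\dots,D_{i,w}$ of $G$ going around it in this order, the first and last of which form its boundary.

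Let $R$ have $g$ petals. Send the vertices in $P$ to the base. For $0\le t<w$, send the vertices on $D_{i,t}$, or strictly between $D_{i,t}$ and $D_{i,t+1}$, to position $t$ of petal $i$. This is a marking. It is constant on $P$, and it maps $A_i$ to a path running once around petal $i$.

Hence $\hS$ consists of copies of $P$ joined by annuli in the pattern of a tree. Gluing two surfaces of genus zero along one boundary circle gives a surface of genus zero. So $\hS$ is planar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Passing to the orientable double cover does not decrease the edge-width, so we may assume that $\Sigma$ is orientable. The sphere is covered by the 4CT. Let $\Sigma$ have genus $g\ge1$, and let $k\ge3$ be given by Lemma~\ref{lem:width}.

We extend $G$ to a triangulation of edge-width at least $k$. First add paths of length at least $k$ inside faces until every face is a disk. Now consider a face with boundary walk $u_1^0\dots u_m^0$. Insert $k$ concentric cycles $u_1^t\dots u_m^t$, for $1\le t\le k$, and join $u_i^t$ to $u_i^{t-1}$ and $u_{i+1}^{t-1}$. Add a central vertex adjacent to the innermost cycle. Doing this in every face gives a triangulation.

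A cycle of length less than $k$ through a central vertex stays in its face. Any cycle avoiding the central vertices is homotopic, by the projection $u_i^t\mapsto u_i^0$, to a closed walk of no greater length in the old graph. Thus the edge-width is still at least $k$.

The triangulation has a planar marking by Lemma~\ref{lem:width}. By Theorem~\ref{thm:marked} and Lemma~\ref{lem:finite}, its lift to some finite cover is 4-colorable, and so is the lift of $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:periodic}]
By Selberg's lemma, $\Gamma$ has a torsion-free subgroup $\Gamma_0$ of finite index. The quotient of the plane by $\Gamma_0$ is a closed surface. There is $s>0$ such that every nonidentity element of $\Gamma_0$ moves every point a distance at least $s$. For $\varepsilon<s/2$, the quotient graph is simple and has edge-width at least $s/\varepsilon$. For small $\varepsilon$, Theorem~\ref{thm:main} colors its lift to a finite cover. That cover is the quotient of the plane by a subgroup of finite index in $\Gamma_0$, and the coloring lifts to the plane. Its orbit under $\Gamma$ is finite, and a uniformly random member of the orbit has an invariant law.
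\end{proof}

\section{Further works}

We leave two questions open. The first is whether the degree of the cover in Theorem~\ref{thm:main} can be bounded in terms of $\Sigma$. Robertson's conjecture would give degree at most four on orientable surfaces. Our degree comes from the integer solution in Lemma~\ref{lem:finite}, and depends on the graph.

The second is whether the assumption on the edge-width can be dropped. We use it only to obtain a marking, and through the marking a finite piece with small boundary. Without it, the induction may reach a triangulation that contains no reducible configuration. Settling that case would give periodic 4-colorings of all periodic maps of the hyperbolic plane.

\end{document}
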